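\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Modularity of double octic Calabi--Yau threefolds with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the modularity of the two double octics with complex multiplication found by Cynk and Kocel-Cynk. Their $L$-functions are Rankin--Selberg convolutions of newforms of weights three and two, of level $32$ and $288$ respectively. We deduce the Hasse--Weil conjecture for both threefolds and the Tate conjecture for all powers of each. We also explain the shape of these $L$-functions by a modularity theorem for Calabi--Yau threefolds over $\QQ$ with complex multiplication and arbitrary third Betti number, in which the eigenspace containing the canonical form has dimension two.
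\end{abstract}
\maketitle

\section*{Introduction}

By a Calabi--Yau threefold we mean a smooth projective threefold $X$ with trivial canonical bundle and $H^1(\mathcal O_X)=0$. When $X$ is defined over $\QQ$, one wants to express the $L$-function of $H^3(X)$ through automorphic forms. Known cases include:
\begin{itemize}
\item rigid threefolds, which correspond to newforms of weight four \cite{GY};
\item non-rigid double octics whose cohomology splits into pieces attached to forms of weights four and two \cite{CM};
\item double octics attached to Hilbert modular forms \cite{CSvS}.
\end{itemize}

In their classification of arrangements of eight planes, Cynk and Kocel-Cynk \cite{CK2} found two double octics of a different kind, in the families No.~2 and No.~155. For primes below $100$, their Frobenius polynomials agree with those of a tensor product of newforms of weights two and three. They left the equality for all primes open and suggested the method of \cite{CSvS}.

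In this paper we follow that suggestion and prove both equalities. We also show, without counting points, that complex multiplication forces a tensor product of this kind unless the relevant eigenspace is reducible.

The convolution of level $32$ has appeared before, in the work of van Geemen and van Straten \cite{vGvS} on Siegel modular forms and of McCarthy and Papanikolas \cite{MP} on a hypergeometric sum at $-1$. The latter is the closest earlier result for No.~2. Motives of this tensor type also occur in \cite{FKS}.

Our results fall short of a geometric modularity theorem. We identify Galois representations, but we construct no algebraic correspondence with a modular variety. The other predictions of \cite{CK2}, on a form of level $128$ and on three derived equivalent mirrors, are not addressed.

In Section~\ref{s:cm} we define complex multiplication and exhibit it on the two double octics. In Section~\ref{s:gen} we prove the general modularity theorem. In Section~\ref{s:ex} we identify the modular forms for Nos.~2 and 155, using the point counts of \cite{CK2} at six primes. In Section~\ref{s:app} we give the applications.

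\section{Calabi--Yau threefolds with complex multiplication}\label{s:cm}

In this section we fix notation and describe the two examples. We write $G_F$ for the absolute Galois group of a field $F$. Frobenius elements are geometric. The representation $\rho_f$ of a newform $f$ of weight $k$ and character $\chi$ is normalized so that $\Frob_p$ has characteristic polynomial $T^2-a_p(f)T+\chi(p)p^{k-1}$.

\begin{defn}
Let $X$ be a Calabi--Yau threefold over $\QQ$ with canonical form $\omega$, and let $K$ be an imaginary quadratic field. A \emph{complex multiplication} on $X$ is a birational automorphism $\Phi$ of $X_K$, of finite order, such that
\begin{itemize}
\item $\Phi^*\omega=\zeta\omega$ with $\zeta\in K\setminus\QQ$;
\item the Galois conjugate of $\Phi$ is $\Phi^{-1}$.
\end{itemize}
\end{defn}

Birational maps of Calabi--Yau threefolds are compositions of flops. They act on $H^3$ through algebraic correspondences and preserve the cup product \cite{Ko}. Let $V$ and $\bar V$ be the eigenspaces of $\Phi^*$ in $H^3(X)$ for $\zeta$ and $\bar\zeta$, and put $M=V\oplus\bar V$. Since $\zeta^2\ne1$, both eigenspaces are isotropic, and the cup product pairs them perfectly.

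For a prime $\lambda$ of $K$, the eigenspace $V_\lambda\subset H^3_{\text{\'et}}(X_{\bar\QQ},K_\lambda)$ is a representation of $G_K$. Complex conjugation interchanges $V_\lambda$ and $\bar V_\lambda$, so
\begin{equation}\label{ind}
M_\lambda\cong\Ind_{G_K}^{G_\QQ}V_\lambda .
\end{equation}
At a prime $\mathfrak p$ of good reduction, the traces of $(\Phi^*)^j\Frob_{\mathfrak p}^n$ on $H^3$ are rational and independent of $\lambda$ \cite[Thm.~2]{KM}. Hence
\[
P_{\mathfrak p}(T)=\det(T-\Frob_{\mathfrak p}\mid V_\lambda)
\]
lies in $K[T]$ and does not depend on $\lambda$. If $p=\mathfrak p\bar{\mathfrak p}$ splits, then $P_{\bar{\mathfrak p}}=\overline{P_{\mathfrak p}}$, and the characteristic polynomial of $\Frob_p$ on $M_\lambda$ is $P_{\mathfrak p}\overline{P_{\mathfrak p}}$.

Let $X_2$ and $X_{155}$ be the Calabi--Yau resolutions \cite{CSz} of the double coverings of $\PP^3$ given by
\begin{align*}
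X_2:\quad u^2&=xy(x-y)(x+z)z(y+t)t(x+y+z+t),\\
X_{155}:\quad u^2&=xy(x+y)z(x+z-t)t(x-y+3z-t)(x+y+z+t).
\end{align*}
Both have $h^{1,2}=1$ \cite{CK1,CK2}.

\begin{prop}\label{p:ex}
The threefolds $X_2$ and $X_{155}$ have good reduction at all primes $p\ge5$. Each has a complex multiplication over $\QQ(i)$ with $\dim V=2$ and $M=H^3$.
\end{prop}

\begin{proof}
Both arrangements contain the four coordinate planes. Up to sign, the maximal minors of their coefficient matrices are therefore $1$ and the minors of all sizes of
\[
\begin{pmatrix}1&-1&0&0\\1&0&1&0\\0&1&0&1\\1&1&1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1&0&0\\1&0&1&-1\\1&-1&3&-1\\1&1&1&1\end{pmatrix}.
\]
These have absolute value at most $4$. The incidences between the planes are thus unchanged modulo any $p\ge5$. The blow-ups of \cite{CSz} then give smooth projective models over $\ZZ[1/6]$.

On $X_2$ take $\Phi(x,y,z,t,u)=(y,x,t,z,iu)$. On $X_{155}$ take
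\[
\Phi(x,y,z,t,u)=\Bigl(-x-y,\ y,\ \frac{x+y+z+t}2,\ \frac{x-y+3z-t}2,\ iu\Bigr).
\]
If $\ell_1,\dots,\ell_8$ are the factors in the equation of $X_{155}$, in the order written, this substitution sends them to
\[
-\ell_3,\quad \ell_2,\quad -\ell_1,\quad \tfrac12\ell_8,\quad -\ell_5,\quad \tfrac12\ell_7,\quad 2\ell_6,\quad 2\ell_4 .
\]
In both cases the linear part is a rational involution of determinant $1$ that changes the sign of the octic. So $\Phi$ is a complex multiplication with $\zeta=-i$.

Its square is the covering involution. This acts on $H^3$ as $-1$, because the quotient is a blow-up of $\PP^3$ in points and rational curves. Hence $H^3=V\oplus\bar V$, and $\dim V=2$.
\end{proof}

\section{A modularity theorem}\label{s:gen}

In this section $X$ is any Calabi--Yau threefold over $\QQ$ with a complex multiplication such that $\dim V=2$. The Hodge types of $V$ are $(3,0)$ and $(b,3-b)$ for some $b\in\{0,1,2\}$.

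We use the following case of the Fontaine--Mazur conjecture, completed by Pan \cite{Pan} after work of Skinner--Wiles, Kisin, Emerton and others. Let $\ell\ge5$, and let $W\colon G_\QQ\to\GL_2(\bar\QQ_\ell)$ be continuous, irreducible, odd and unramified almost everywhere. If $W$ is de Rham at $\ell$ with distinct Hodge--Tate weights, then it is a Tate twist of some $\rho_f$.

\begin{theorem}\label{t:gen}
Up to finitely many Euler factors, at least one of the following holds.
\begin{enumerate}
\item $L(M,s)$ is a product of the $L$-functions of two algebraic Hecke characters of $K$.
\item $L(M,s)=L(\rho_f\otimes\Ind_{G_K}^{G_\QQ}\psi,s)$, where $f$ is a newform of weight $4-b$ and $\psi$ is an algebraic Hecke character of $K$ of type $(b,0)$ or $(0,b)$.
\end{enumerate}
For $b=1$, the function in \textup{(2)} is the convolution of a newform of weight three with a CM form of weight two.
\end{theorem}

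\begin{proof}
Choose a prime $\ell\ge5$ that splits in $K$, and regard $V$ as a representation of $G_K$ over $\bar\QQ_\ell$. If it is reducible, its constituents are de Rham characters, hence algebraic Hecke characters, and \eqref{ind} gives (1). Assume that $V$ is irreducible.

Let $\mathfrak g$ be the Lie algebra of endomorphisms of $M$ that commute with $\Phi^*$ and are skew for the cup product. Restriction identifies $\mathfrak g$ with $\mathfrak{gl}(V)$. The group $G_\QQ$ acts on $M$ by similitudes and conjugates $\Phi^*$ to $(\Phi^*)^{\pm1}$. It therefore acts on $[\mathfrak g,\mathfrak g]=\mathfrak{sl}(V)$. We obtain a homomorphism
\[
r\colon G_\QQ\longrightarrow\operatorname{Aut}\mathfrak{sl}(V)=\operatorname{PGL}(V)
\]
extending the projectivization of $V$.

Complex conjugation $c$ multiplies the alternating cup product by $(-1)^3$. So the non-degenerate form $B(x,y)=\langle x,cy\rangle$ on $V$ is symmetric:
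\[
B(y,x)=\langle y,cx\rangle=-\langle cy,x\rangle=\langle x,cy\rangle .
\]
The element $c$ acts on $\mathfrak{sl}(V)$ as minus the transpose with respect to $B$. This map has eigenvalues $1,-1,-1$, and so $r(c)\ne1$.

By Tate's lifting theorem (see \cite{Pat} for the $\ell$-adic version), $r$ lifts to a continuous representation $W\colon G_\QQ\to\GL(V)$ that is unramified almost everywhere. It is irreducible. It is odd, since $W(c)$ is a non-scalar involution. Moreover $V\cong W|_{G_K}\otimes\psi$ for some continuous character $\psi$ of $G_K$.

Let $v,\bar v$ be the places of $K$ above $\ell$. Since $K_v=\QQ_\ell$, the restriction of $\psi$ to inertia at $v$ factors through the cyclotomic character. It therefore extends to a character of $G_\QQ$. After twisting $W$ by this character, we may assume that $\psi$ is unramified at $v$.

Now $W|_{G_{\QQ_\ell}}$ is an unramified twist of $V|_{G_{K_v}}$. It is thus de Rham, with weights differing by $3-b>0$. At $\bar v$ the character $\psi$ is a subrepresentation of $\operatorname{Hom}(W,V)$, so it is de Rham there as well. Hence $\psi$ is an algebraic Hecke character.

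By the theorem quoted above, after moving a Tate twist into $\psi$ we have $W\cong\rho_f$ with $f$ of weight $4-b$. The weights of $\rho_f$ are $\{0,3-b\}$. Those of $V$ at the two places are $\{b,3\}$ and $\{0,3-b\}$. This gives the type of $\psi$. Finally, \eqref{ind} yields $M\cong\rho_f\otimes\Ind\psi$.
\end{proof}

\section{Arrangements No.~2 and No.~155}\label{s:ex}

In this section $K=\QQ(i)$. We attach to the two threefolds the following newforms, with labels from \cite{LMFDB}.
\[
\begin{array}{c|c|c}
X& f\ (\text{weight }3)& g\ (\text{weight }2)\\\hline
X_2&\text{32.3.c.a}&\text{32.2.a.a}\\
X_{155}&\text{288.3.g.c}&\text{288.2.a.a}
\end{array}
\]
The form $f$ has coefficients in $\ZZ[i]$ and character $\bigl(\frac{-4}{\cdot}\bigr)$. The form $g$ has complex multiplication by $K$. Thus $\rho_g=\Ind\psi$, where $\psi(\mathfrak p)$ is a generator of $\mathfrak p$ whose trace is $a_p(g)$ for every split prime $p=\mathfrak p\bar{\mathfrak p}$.

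\begin{theorem}\label{t:main}
Let $X$ be $X_2$ or $X_{155}$. For every prime $\ell$,
\[
H^3_{\text{\'et}}(X_{\bar\QQ},\bar\QQ_\ell)\cong\rho_f\otimes\rho_g .
\]
\end{theorem}

We prove this by comparing two-dimensional representations of $G_K$ with Livn\'e's criterion, in the following form.

\begin{theorem}[{\cite[Thm.~4.3]{Li}}]\label{t:liv}
Let $S$ be a finite set of primes of $K$, and let $K_S$ be the compositum of the quadratic extensions of $K$ unramified outside $S$. Let $\rho_1,\rho_2$ be continuous two-dimensional representations of $G_K$ over a finite extension of $\QQ_2$, unramified outside $S$. Assume that
\begin{itemize}
\item modulo the maximal ideal, their traces vanish and their determinants agree;
\item their Frobenius polynomials agree at a set of primes outside $S$ representing every non-trivial element of $\Gal(K_S/K)$.
\end{itemize}
Then $\rho_1$ and $\rho_2$ have isomorphic semisimplifications.
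\end{theorem}

\subsection{Frobenius polynomials at six primes}

For the primes in the table below, the characteristic polynomials on $H^3(X)$ computed in \cite[\S4.2]{CK2} can be written as $Q_p\overline{Q_p}$, where
\[
Q_p(T)=T^2-a\pi T+p^2\pi^2,\qquad \pi\bar\pi=p .
\]
\[
\begin{array}{r||r|r|r||r|r|r}
&\multicolumn{3}{c||}{X_2}&\multicolumn{3}{c}{X_{155}}\\
p&a&\pi&4p^2-a^2&a&\pi&4p^2-a^2\\\hline
5&2&-1+2i&96&4&-2+i&84\\
13&-14&3+2i&480&-2&-3+2i&672\\
17&18&1+4i&832&24&-4-i&580\\
37&-30&-1-6i&4576&18&-1-6i&5152\\
41&-14&5+4i&6528&8&4+5i&6660\\
73&66&-3+8i&16960&-66&3+8i&16960
\end{array}
\]
In every row $a=a_p(f)$ and $\pi+\bar\pi=a_p(g)$. For level $288$ we have $a_{17}(g)=-8$, as in the $q$-expansion in \cite{CK2}; the table of Hecke polynomials there has a misprint at this entry.

Put $\lambda=(1+i)$, and consider the representations
\[
\rho_1=V_\lambda,\qquad \rho_2=\rho_{f,\lambda}|_{G_K}\otimes\psi_\lambda
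\]
over $K_\lambda=\QQ_2(i)$. Both are unramified outside $S=\{(1+i),(3)\}$.

\begin{prop}\label{p:six}
After interchanging $V$ and $\bar V$ if necessary, $\rho_1$ and $\rho_2$ have the same Frobenius polynomial at every prime of $K$ above a prime of the table.
\end{prop}

\begin{proof}
No entry $4p^2-a^2$ is a square, so $Q_p$ is irreducible over $K$. Hence $P_{\mathfrak p}$ is $Q_p$ or $\overline{Q_p}$. We must choose between them consistently for all $\mathfrak p$.

The character $\det V_\lambda$ is de Rham, hence an algebraic Hecke character. So there is an integer $n$, independent of $\mathfrak p$, such that $P_{\mathfrak p}(0)$ generates $\mathfrak p^n\bar{\mathfrak p}^{\,6-n}$. The table shows that $n$ is $4$ or $2$. Interchanging $V$ and $\bar V$ if necessary, we may assume that $n=4$.

For $\mathfrak p=(\pi)$ this forces $P_{\mathfrak p}=Q_p$. Since $\psi(\mathfrak p)$ generates $\mathfrak p$ and has the same trace as $\pi$, it equals $\pi$. So $Q_p$ is also the Frobenius polynomial of $\rho_2$ at $\mathfrak p$. Conjugating gives the claim at $\bar{\mathfrak p}$.
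\end{proof}

\begin{prop}\label{p:big}
The form $f$ has no complex multiplication. Consequently, for every $\ell$, the Zariski closure of the image under $\rho_f$ of any open subgroup of $G_\QQ$ contains $\operatorname{SL}_2$.
\end{prop}

\begin{proof}
For $p=5,13$, let $\gamma_p$ be the ratio of the roots of $T^2-aT+p^2$. As $p\nmid a$, it is not a root of unity. It has absolute value $1$, so each of its positive powers generates $\QQ(\sqrt{a^2-4p^2})$.

Suppose that $f$ has complex multiplication by a field $L$. Then $p$ splits in $L$, because $a\ne0$, and a power of $\gamma_p$ lies in $L$. The fields for $p=5$ and $p=13$ would therefore coincide. But they are $\QQ(\sqrt{-6})$ and $\QQ(\sqrt{-30})$ for $X_2$, and $\QQ(\sqrt{-21})$ and $\QQ(\sqrt{-42})$ for $X_{155}$. The second assertion is Ribet's theorem \cite{Ri}.
\end{proof}

\subsection{Residual representations}

\begin{prop}\label{p:res}
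All traces of $\rho_1$ and $\rho_2$ are divisible by $1+i$.
\end{prop}

\begin{proof}
Let $\bar\rho\colon G_K\to\GL_2(\mathbb F_2)$ be the semisimplified reduction of either representation, and suppose that it is non-trivial. Then it cuts out an extension $L/K$ with group $C_3$ or $S_3$.

The traces at $\mathfrak p$ and $\bar{\mathfrak p}$ are conjugate Gaussian integers for split $p$, so they are congruent modulo $1+i$. By Chebotarev's theorem, $\bar\rho$ is isomorphic to its conjugate, and $L/\QQ$ is Galois. A Sylow $2$-subgroup of $\Gal(L/\QQ)$ fixes a cubic field $F$ unramified outside $2$ and $3$.

There are nine such cubic fields \cite{JR}. We list defining polynomials together with a prime modulo which they are irreducible.
\[
\begin{array}{l|r}
x^3+3x-2,\quad x^3-3x-4,\quad x^3-9x-6&5\\
x^3-2,\quad x^3-3,\quad x^3-6,\quad x^3-3x-1&13\\
x^3-3x-10&17\\
x^3-12&37
\end{array}
\]
Thus some $p\in\{5,13,17,37\}$ is inert in $F$. It splits in $K$, so its Frobenius lies in $\Gal(L/K)$ and has order $3$. Its trace under $\bar\rho$ is then $1$. This contradicts Proposition~\ref{p:six}, because every $a$ in the table is even.
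\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\ZZ[i]$ is a principal ideal domain whose units are generated by $i$, we have $K_S=K(\sqrt i,\sqrt{1+i},\sqrt3)$. The quadratic residue symbols at the primes above $p$ are as follows.
\[
\begin{array}{c|ccccc}
p&5&13&17&41&73\\\hline
i&-&-&+&+&+\\
1+i&\pm&\pm&-&+&-\\
3&-&+&-&-&+
\end{array}
\]
Here $\pm$ means that the two primes above $p$ give opposite signs. All seven non-trivial elements of $\Gal(K_S/K)$ occur.

The residue field is $\mathbb F_2$, so the determinants of $\rho_1$ and $\rho_2$ agree modulo $\lambda$. By Propositions~\ref{p:six} and~\ref{p:res}, Theorem~\ref{t:liv} applies. As $\rho_2$ is absolutely irreducible by Proposition~\ref{p:big}, we get $\rho_1\cong\rho_2$. Induction to $G_\QQ$ proves the theorem for $\ell=2$.

The Frobenius polynomials on both sides are independent of $\ell$, so the semisimplifications agree for every $\ell$. Finally, $\rho_f\otimes\rho_g$ is irreducible. Indeed, it is induced from the irreducible representation $\rho_f|_{G_K}\otimes\psi$, whose determinant differs from that of its conjugate.
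\end{proof}

\section{Applications}\label{s:app}

In this section $X$ is $X_2$ or $X_{155}$.

\begin{cor}
The function $L(H^3(X),s)$ equals the Rankin--Selberg $L$-function of $f$ and $g$, including the factors at $2$ and $3$. It is entire and satisfies a functional equation relating $s$ and $4-s$.
\end{cor}

\begin{proof}
Compute the factor at $p$ with a prime $\ell\ne p$, using Theorem~\ref{t:main} and local-global compatibility for $f$ and $g$ \cite{Ca}. The analytic properties are those of the convolution \cite{Ja}. There is no pole, since $f$ and $g$ have different weights.
\end{proof}

\begin{theorem}
For every $n\ge1$, every number field $F$ and every prime $\ell$, the Tate conjecture holds for $X^n$ over $F$ in all codimensions, and $G_F$ acts semisimply on its $\ell$-adic cohomology.
\end{theorem}

\begin{proof}
We may take coefficients in $\bar\QQ_\ell$ and enlarge $F$. Since $h^{2,0}=0$, the even cohomology of $X$ is spanned by algebraic classes. Assume that these are defined over $F$ and that $i\in F$. As $H^1=H^5=0$, the K\"unneth projector $\pi_3$ is algebraic. It remains to treat the tensor powers of $H^3=V\oplus\bar V$.

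Let $G\subset\GL(V)\times\mathbb G_m$ be the Zariski closure of the image of $G_F$ acting on $V$ and on $\bar\QQ_\ell(1)$. By Theorem~\ref{t:main} and Proposition~\ref{p:big}, $G$ contains $\operatorname{SL}(V)$. The character $\det V$ has weights $4$ and $2$ at the two embeddings of $K$, whereas the cyclotomic character has equal weights. These characters are therefore multiplicatively independent on $G_F$, and $G=\GL(V)\times\mathbb G_m$. This group is reductive, which proves semisimplicity.

A Tate class in $(H^3)^{\otimes m}$ is invariant under $\GL(V)\times\{1\}$, which acts on $\bar V$ as on the dual of $V$. By the first fundamental theorem of invariant theory, the invariants are spanned by products of the canonical tensors in $V\otimes\bar V$ and $\bar V\otimes V$, placed in pairs of factors. These two tensors are the classes
\[
\tfrac12(\pi_3\pm i\,\Phi^*\circ\pi_3),
\]
which are linear combinations of classes of cycles on $X\times X$.
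\end{proof}

\begin{cor}
The primes at which the Newton and Hodge polygons of $H^3(X)$ coincide have density $1/2$.
\end{cor}

\begin{proof}
Let $p\ge5$. If $p\equiv3\pmod4$, the Frobenius eigenvalues occur in pairs $\pm\alpha$, so their slopes cannot be $0,1,2,3$.

If $p\equiv1\pmod4$, then $g$ has slopes $0,1$, and $a_p(f)$ is a rational integer. The slopes of $H^3$ are $0,1,2,3$ exactly when $p\nmid a_p(f)$. Otherwise the bound $|a_p(f)|\le2p$ shows that $\operatorname{tr}^2/\det$ takes one of the values $0,1,4$ at $\rho_f(\Frob_p)$. By Proposition~\ref{p:big} and Chebotarev's theorem, this happens for a set of primes of density zero.
\end{proof}

\end{document}
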